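# A short proof of De Bernardi's theorem on polyhedral balls with many extreme points

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bernardi proved that every polyhedral Banach space with property $(**)$ has an $\varepsilon$-equivalent polyhedral norm whose unit ball is the closed convex hull of its extreme points. The new norm is (V)-polyhedral if the old one is (IV)-polyhedral. We give a short proof of the whole theorem, for spaces of any density, using one recursion and an explicit formula for the norm. In a separate section we answer a question of De Bernardi: every polyhedral Banach space has an equivalent polyhedral norm whose ball is the closed convex hull of its extreme points.

## 1. Statements and earlier work

Throughout, $E$ is a real infinite-dimensional Banach space with unit ball $B_E$ and unit sphere $S_E$. It is called

- *polyhedral* if the unit ball of each finite-dimensional subspace is a polytope;
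- *(IV)-polyhedral* if $f(x)<1$ whenever $x\in S_E$ and $f$ is a weak\* cluster point of $\operatorname{ext}B_{E^*}$;
- *(V)-polyhedral* if $\sup\{f(x):f\in\operatorname{ext}B_{E^*},\ f(x)\ne1\}<1$ for every $x\in S_E$.

It is standard that (IV) $\Rightarrow$ (V) $\Rightarrow$ polyhedral; see [8]. A *boundary* is a subset of $B_{E^*}$ on which every $x\in E$ attains its norm.

For $f\in S_{E^*}$ put
$$C_f=\{x\in E:f(x)=\|x\|\},\qquad F_f=C_f\cap S_E.$$
Let $\mathcal F$ be the set of those $f$ for which the convex cone $C_f$ has nonempty interior. The sets $F_f$, $f\in\mathcal F$, are the *true faces* of $B_E$. The relative interior $F_f^\circ=S_E\cap\operatorname{int}C_f$ of a true face is dense in it, by convexity.

Near a point $x\in F_f^\circ$ the norm coincides with $f$. So the norm is Fréchet differentiable at $x$, and $f$ is the only element of $B_{E^*}$ equal to $1$ at $x$. In particular $\mathcal F\subset\operatorname{ext}B_{E^*}$, and every boundary contains $\mathcal F$.

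**Structure theorem** (Fonf [6], [7, Theorems 1.4 and 3.9]; see also [11]). *If $E$ is polyhedral, then $\mathcal F$ is a boundary and its norm-closed convex hull is $B_{E^*}$. Consequently every boundary has norm-dense linear span in $E^*$.*

A polyhedral space has *property* $(**)$ if
$$\sup\{g(x):g\in\mathcal F,\ g(x)\neq1\}<1$$
at every point $x\in S_E$ where the norm is Fréchet differentiable.

If $E$ is (IV)-polyhedral, then for each $x\neq0$ there is $c(x)>0$ such that
$$A(x):=\{f\in\mathcal F:x\in C_f\}\text{ is finite},\qquad \|x\|-g(x)\ge c(x)\quad\text{for }g\in\mathcal F\setminus A(x).\tag{1}$$
Otherwise there would be distinct $f_n\in\mathcal F$ with $f_n(x)\to\|x\|$, and a weak\* cluster point of this sequence would violate (IV). In particular, (IV) implies $(**)$.

**Theorem A** (De Bernardi [3, Theorems 4.5 and 6.2]). *Let $E$ be polyhedral with property $(**)$, and let $\varepsilon>0$. There is a polyhedral renorming $X=(E,|\cdot|)$ such that*
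$$B_E\subset B_X\subset(1+\varepsilon)B_E$$
*and $B_X$ is the closed convex hull of its strongly exposed points, hence of its extreme points. If $E$ is (IV)-polyhedral, then $X$ is (V)-polyhedral.*

A separable space isomorphic to a polyhedral one has $\varepsilon$-equivalent (IV)-polyhedral norms for every $\varepsilon>0$ ([5, Theorem 1.1], [8, Theorem 3.3]). As observed in [3], all the conclusions of Theorem A, including (V), therefore hold for these spaces too.

**Earlier work.** Lindenstrauss [10] asked whether the ball of an infinite-dimensional polyhedral space can be the closed convex hull of its extreme points. De Bernardi [2] gave the first example, a renorming of $c_0$. Antunes, Beanland and Chu [1] gave others, and [4] contains related examples among incomplete spaces.

The only earlier proof of Theorem A known to me is that of [3], which also starts from the structure theorem. I keep its geometric idea of erecting a low pyramid over each true face. The functionals $h_{fg}$ below appear in [3, §5]. The idea in Lemma 1, to apply the structure theorem to a polytope inside a slice, is credited to Veselý in [3]. No result of [2] or [3] is used.

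**What is new.** The proof is simplified in two ways.

1. The points under the apexes are chosen against a dense set of *functionals*, one point for each. In [3], a dense set of *vectors* is approximated by convex combinations. That requires nested recursions, given separately for separable and nonseparable spaces, and then an iteration to restore symmetry. Lemma 2 replaces all of this.
2. The functionals $h_{fg}$ are used to *define* the norm. Everything then follows from one inequality and one identity (Lemma 3). They replace the separation and limit arguments of [3, §4], and the boundary verification and three-case analysis with nets of [3, §5].

The new selection method also answers [3, Problem 6.3]. As far as I know, the following result is new.

**Theorem B.** *Every polyhedral Banach space has an equivalent polyhedral norm whose unit ball is the closed convex hull of its strongly exposed points.*

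Theorem B does not assert $\varepsilon$-equivalence or property (V). Theorem A is proved in Section 2, which is independent of Section 3.

We use one elementary observation in both proofs.

**(S)** *Let $V$ be bounded and $v\in V$. If a continuous functional $\psi$ satisfies $\psi(v)>1$ and $\psi\le1$ on $V\setminus\{v\}$, then $\psi$ strongly exposes $v$ in $\overline{\operatorname{conv}}\,V$.*

Indeed, for small $a>0$ the inequality $\psi(x)+a\|x-v\|\le\psi(v)$ holds on $V$. By convexity and continuity it holds on $\overline{\operatorname{conv}}\,V$.

## 2. Proof of Theorem A

### 2.1. One point in each face

In this subsection $E$ is any polyhedral space.

**Lemma 1.** *If $\varphi\in E^*$ and $\|\varphi\|>1$, then*
$$\mathcal F_\varphi=\{f\in\mathcal F:\varphi(x)>1\text{ for some }x\in F_f\}$$
*has dense linear span in $E^*$.*

*Proof.* Choose $z$ with $\|z\|<1$ and $2\varphi(z)>\|\varphi\|+1$. The set
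$$P=(B_E-z)\cap(B_E+z)=\{u:\|z+u\|\le1,\ \|z-u\|\le1\}$$
is the unit ball of an equivalent norm. This norm is polyhedral, since the section of $P$ by a finite-dimensional subspace containing $z$ is an intersection of two polytopes. For $f\in\mathcal F$ we have $|f|\le1-f(z)$ on $P$.

Let $u\in\partial P$. After replacing $u$ by $-u$ if necessary, $\|z+u\|=1$. So $z+u\in F_f$ for some $f\in\mathcal F$, and $f(u)=1-f(z)$. Moreover $f\in\mathcal F_\varphi$, because
$$\varphi(z+u)=2\varphi(z)-\varphi(z-u)\ge2\varphi(z)-\|\varphi\|>1.$$
Thus $\{\pm f/(1-f(z)):f\in\mathcal F_\varphi\}$ is a boundary for the norm with ball $P$. By the structure theorem its span is dense. ∎

**Lemma 2.** *There are points $e_f\in F_f^\circ$, $f\in\mathcal F$, such that $e_{-f}=-e_f$ and $B_E=\overline{\operatorname{conv}}\{e_f:f\in\mathcal F\}$.*

*Proof.* Let $\kappa$ be the density character of $E^*$, viewed as an initial ordinal. Let $(\varphi_\alpha)_{\alpha<\kappa}$ be dense in $\{\varphi\in E^*:\|\varphi\|>1\}$. Fewer than $\kappa$ functionals cannot have dense span. So by Lemma 1 we can choose recursively
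$$f_\alpha\in\mathcal F_{\varphi_\alpha}\setminus\{\pm f_\beta:\beta<\alpha\}.$$
Since $F_{f_\alpha}^\circ$ is dense in $F_{f_\alpha}$, there is $e_{f_\alpha}\in F_{f_\alpha}^\circ$ with $\varphi_\alpha(e_{f_\alpha})>1$. Choose the remaining $e_f\in F_f^\circ$ arbitrarily, subject to $e_{-f}=-e_f$.

If the closed convex hull of the $e_f$ were smaller than $B_E$, the Hahn–Banach theorem would give $\varphi$ with $\sup_f\varphi(e_f)<1<\|\varphi\|$. Any $\varphi_\alpha$ close enough to $\varphi$ would then satisfy $\varphi_\alpha(e_{f_\alpha})<1$, a contradiction. ∎

### 2.2. The norm

Assume $(**)$. Fix $0<\eta\le\frac13$ with $(1+\varepsilon)(1-2\eta)\ge1$. The letters $f,g,k$ denote elements of $\mathcal F$. Put
$$\delta_f=\eta\,\inf_{g\ne f}\bigl(1-g(e_f)\bigr),\qquad v_f=\frac{e_f}{1-\delta_f}.$$
Here $\delta_f\le\frac23$, and $\delta_f>0$ by $(**)$. For $g\neq f$ put
$$\lambda_{fg}=\frac{\delta_f}{1-g(e_f)},\qquad h_{fg}=(1-\lambda_{fg})f+\lambda_{fg}\,g.$$
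Directly from these definitions,
$$\tfrac12\delta_f\le\lambda_{fg}\le\eta,\qquad h_{fg}(v_f)=1<f(v_f),\qquad h_{-f,-g}=-h_{fg}.\tag{2}$$
Define
$$|x|=\sup\{h_{fg}(x):f,g\in\mathcal F,\ f\neq g\}.$$
Clearly $|x|\le\|x\|$. Choosing $f$ with $x\in C_f$ gives $|x|\ge(1-2\eta)\|x\|$. Hence $X=(E,|\cdot|)$ is a renorming with $B_E\subset B_X\subset(1+\varepsilon)B_E$.

**Lemma 3.** *Let $x\in C_f$.*

(a) *For $k\ne f$ and $g\ne k$,*
$$h_{kg}(x)\le h_{fk}(x)-\tfrac13\bigl(\|x\|-k(x)\bigr).$$

(b) *We can write $x=y+sv_f$ with $s\ge0$ and $\|y\|+s=|x|$, in such a way that*
$$|x|-h_{fg}(x)=\lambda_{fg}\bigl(\|y\|-g(y)\bigr)\quad\text{for all }g\ne f.$$

*Proof.* (a) All the weights $\lambda$ are at most $\frac13$, so
$$h_{kg}(x)\le\tfrac23k(x)+\tfrac13\|x\|,\qquad h_{fk}(x)\ge\tfrac23\|x\|+\tfrac13k(x).$$
Subtract these inequalities.

(b) Put
$$s=\frac{\|x\|-|x|}{f(v_f)-1}\ge0,\qquad y=x-sv_f.$$
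Then $f(y)+s=|x|$. Since $h_{fg}(v_f)=1$, for every $g\ne f$ we get
$$0\le|x|-h_{fg}(x)=f(y)-h_{fg}(y)=\lambda_{fg}\bigl(f(y)-g(y)\bigr).$$
Thus $f(y)\ge g(y)$ for all $g\in\mathcal F$, that is, $f(y)=\|y\|$. ∎

### 2.3. The three conclusions

**Strongly exposed points.** By (2) and Lemma 3(a) with $x=v_f$, we have $|v_f|=1$. By Lemma 3(b),
$$\text{each }x\in B_X\cap C_f\text{ lies on a segment }[b,v_f]\text{ with }b\in B_E\cap\operatorname{span}\{x,v_f\}.\tag{3}$$
Indeed, take $b=y/(1-s)$ if $s<1$, and $b=0$ if $s=1$.

The symmetric set $K=\overline{\operatorname{conv}}\{v_f:f\in\mathcal F\}\subset B_X$ contains every $e_f$. By Lemma 2 it contains $B_E$, and then (3) gives $K=B_X$.

For $g\ne f$, the relation $h_{gf}(v_g)=1<g(v_g)$ forces $f(v_g)<1$. Since $f(v_f)>1$, observation (S) shows that each $v_f$ is a strongly exposed point of $B_X$.

**Polyhedrality.** Let $Y\ne\{0\}$ be a finite-dimensional subspace. For each facet of the polytope $B_E\cap Y$, choose $f\in\mathcal F$ equal to $1$ at a relative interior point of the facet, and hence on the whole facet. This gives a finite set $I\subset\mathcal F$ with $Y\subset\bigcup_{f\in I}C_f$.

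Put $V_0=\{v_f:f\in I\}$ and $Z=Y+\operatorname{span}V_0$. By (3),
$$B_X\cap Y=Y\cap\operatorname{conv}\bigl((B_E\cap Z)\cup V_0\bigr).$$
The right side is a section of a finite-dimensional polytope, so it is a polytope.

**Property (V).** Let $E$ be (IV)-polyhedral and let $|x|=1$. We claim that the nonzero numbers among the $1-h_{fg}(x)$ are bounded away from $0$. We use the notation of (1).

- If $k\notin A(x)$, Lemma 3(a) gives $1-h_{kg}(x)\ge c(x)/3$ for every $g\neq k$.
- If $f\in A(x)$, take $y$ from Lemma 3(b); it does not depend on $g$. If $y=0$, every $1-h_{fg}(x)$ is $0$. Otherwise, by (1) and (2), each of these numbers is either $0$ or at least $\delta_f\,c(y)/2$.

Since $A(x)$ is finite, the claim follows. So for some $a>0$ all the $h_{fg}$ lie in the weak\* closed set
$$\{h:h(x)=1\}\cup\{h:h(x)\le1-a\}.$$
By the Hahn–Banach theorem their weak\* closed convex hull is $B_{X^*}$. By Milman's converse to the Krein–Milman theorem, $\operatorname{ext}B_{X^*}$ lies in their weak\* closure, and hence in the displayed set. This is (V), and Theorem A is proved. ∎

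## 3. Proof of Theorem B

Let $E$ be any polyhedral space. Without $(**)$, a pyramid may have to cover several faces. We keep the pyramids apart by using a complemented copy of $c_0$.

**Step 1: $E$ is isomorphic to $E\oplus c_0$.** This is a standard argument from two known facts.

- Every infinite-dimensional polyhedral Banach space contains an isomorphic copy of $c_0$ (Fonf [6]).
- If every separable subspace of a Banach space has separable dual, then the dual ball of the space is weak\* sequentially compact (Hagler and Johnson [9]).

The second fact applies to $E$. Indeed, a separable polyhedral space has only countably many true faces, because the open sets $\operatorname{int}C_f$ are disjoint. Its dual is therefore separable by the structure theorem.

Take $(x_n)$ in $E$ equivalent to the unit vector basis of $c_0$, with a bounded sequence of biorthogonal functionals $x_n^*\in E^*$. Passing to a subsequence, assume that $x_n^*\to x^*$ weak\*. Then $x^*(x_m)=0$ for all $m$, so
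$$x\mapsto\sum_n(x_n^*-x^*)(x)\,x_n$$
is a bounded projection onto a copy of $c_0$. Since $c_0\cong c_0\oplus c_0$, we get $E\cong E\oplus c_0$.

It therefore suffices to renorm $W=E\oplus_1c_0$. This space is polyhedral: on a finite-dimensional subspace its norm is a sum of two maxima of finitely many linear functionals. Its dual $E^*\oplus_\infty\ell_1$ has the same density character $\kappa$ as $E^*$.

Let $u_n$ and $u_n^*$, $n\ge1$, be the unit vectors of $c_0$ and $\ell_1$. For $f\in\mathcal F$, the functional $(f,u_n^*)$ defines a true face of $B_W$, since its cone is $C_f\times C_{u_n^*}$.

**Step 2: a separated selection.** Let $\varphi_\alpha=(a_\alpha,b_\alpha)$, $\alpha<\kappa$, be dense in $\{\varphi\in W^*:\|\varphi\|>1\}$. Choose recursively $f_\alpha\in\mathcal F$ outside the proper subspace
$$M_\alpha=\overline{\operatorname{span}}\{f_\beta:\beta<\alpha\},$$
with $f_\alpha\in\mathcal F_{a_\alpha}$ whenever $\|a_\alpha\|>1$. Lemma 1 makes this possible.

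For all large $n$, the face of $(f_\alpha,u_n^*)$ meets $\{\varphi_\alpha>1\}$. If $\|a_\alpha\|>1$, use the point $(x,0)$, where $x\in F_{f_\alpha}$ and $a_\alpha(x)>1$. Otherwise $\|b_\alpha\|>1$, and we use $(0,y+u_n)$, where $y\in B_{c_0}$ is finitely supported and $b_\alpha(y)>1$.

Fix such an $n=n_\alpha$ with $1/n_\alpha\le\operatorname{dist}(f_\alpha,M_\alpha)$. Put
$$\psi_\alpha=(f_\alpha,u_{n_\alpha}^*),\qquad \rho_\alpha=\frac1{2n_\alpha},$$
and choose $w_\alpha\in F_{\psi_\alpha}^\circ$ with $\varphi_\alpha(w_\alpha)>1$. The Hahn–Banach argument of Lemma 2 gives
$$B_W=\overline{\operatorname{conv}}\{\pm w_\alpha:\alpha<\kappa\}.$$

The open balls of radius $\rho_\alpha$ about the points $\pm\psi_\alpha$ are pairwise disjoint. Indeed, $\psi_\alpha$ and $-\psi_\alpha$ are at distance $2$. For $\beta<\alpha$, the distance $\|\psi_\alpha\pm\psi_\beta\|$ equals $2$ if $n_\alpha\ne n_\beta$. If $n_\alpha=n_\beta$, it is at least
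$$\|f_\alpha\pm f_\beta\|\ge1/n_\alpha=\rho_\alpha+\rho_\beta.$$

**Step 3: the new ball.** For $x\in W$ define the *cap*
$$U(x)=\{\psi\in B_{W^*}:\psi(x)>1\}.$$
Choose $r_\alpha\in(0,1]$ with $w_\alpha+r_\alpha B_W\subset C_{\psi_\alpha}$, and put
$$v_\alpha=(1+r_\alpha\rho_\alpha)w_\alpha,\qquad V=\{\pm v_\alpha:\alpha<\kappa\},\qquad B=\overline{\operatorname{conv}}\,V.$$
Then $B_W\subset B\subset2B_W$, so $B$ is the ball of an equivalent norm.

Let $\psi\in U(v_\alpha)$. The functional $\psi_\alpha-\psi$ is nonnegative on $w_\alpha+r_\alpha B_W$, so
$$r_\alpha\|\psi_\alpha-\psi\|\le1-\psi(w_\alpha)<r_\alpha\rho_\alpha.$$
By Step 2, the nonempty caps $U(v)$, $v\in V$, are therefore pairwise disjoint. Applying (S) to any $\psi\in U(v)$ shows that each $v\in V$ is a strongly exposed point of $B$.

**Step 4: polyhedrality.** Let $x\in B\setminus B_W$. The cap $U(x)$ is nonempty and convex, and it is covered by the disjoint relatively open sets $U(v)$. By connectedness, $U(x)\subset U(v)$ for a single $v\in V$. It follows that
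$$x\in\operatorname{conv}(B_W\cup\{v\}).\tag{4}$$
Otherwise some functional would be at most $1$ on this closed convex set and greater than $1$ at $x$, and it would belong to $U(x)\setminus U(v)$.

Now let $Y\subset W$ be a finite-dimensional subspace. Choose a finite set $I\subset B_{W^*}$ with $\|x\|=\max_{\psi\in I}\psi(x)$ for $x\in Y$. Since the caps are disjoint, the set
$$V_0=\{v\in V:U(v)\cap I\ne\emptyset\}$$
is finite. If $x\in(B\cap Y)\setminus B_W$, then $U(x)$ meets $I$, so the point $v$ in (4) belongs to $V_0$. With $Z=Y+\operatorname{span}V_0$ we obtain
$$B\cap Y=Y\cap\operatorname{conv}\bigl((B_W\cap Z)\cup V_0\bigr),$$
which is a polytope. ∎

## References

[1] L. Antunes, K. Beanland and H. V. Chu, *On the geometry of higher order Schreier spaces*, Illinois J. Math. 65 (2021), 47–69.

[2] C. A. De Bernardi, *Extreme points in polyhedral Banach spaces*, Israel J. Math. 220 (2017), 547–557.

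[3] C. A. De Bernardi, *Unit balls of polyhedral Banach spaces with many extreme points*, Studia Math. 275 (2024), 175–196. Numbering and comparisons refer to arXiv:2303.10023.

[4] C. A. De Bernardi, H. del Río, T. Russo and J. Somaglia, *Polyhedral normed spaces: the structural theorem and locally finite tilings*, arXiv:2609.29279 (2026).

[5] R. Deville, V. P. Fonf and P. Hájek, *Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces*, Israel J. Math. 105 (1998), 139–154.

[6] V. P. Fonf, *Polyhedral Banach spaces*, Math. Notes 30 (1981), 809–813.

[7] V. P. Fonf, *On the boundary of a polyhedral Banach space*, Extracta Math. 15 (2000), 145–154.

[8] V. P. Fonf and L. Veselý, *Infinite-dimensional polyhedrality*, Canad. J. Math. 56 (2004), 472–494.

[9] J. Hagler and W. B. Johnson, *On Banach spaces whose dual balls are not weak\* sequentially compact*, Israel J. Math. 28 (1977), 325–330.

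[10] J. Lindenstrauss, *Notes on Klee's paper "Polyhedral sections of convex bodies"*, Israel J. Math. 4 (1966), 235–242.

[11] L. Veselý, *Boundary of polyhedral spaces: an alternative proof*, Extracta Math. 15 (2000), 213–217.
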